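\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}

\def\S{{\mathbf S}}
\def\M{{\mathbf M}}
\def\SM{(\S,\M)}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\ZP{{\mathbb{ZP}}}
\def\Hy{{\mathbf H}^2}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cL{{\mathcal L}}
\def\qT{{T^{\otimes}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}^2}

\begin{document}

\title{Atomic bases for quasi-cluster algebras from non-orientable surfaces}
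\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont and Palesi proved that quasi-cluster monomials form a linear basis in quasi-cluster algebras of finite type. We construct a basis containing the quasi-cluster monomials in the quasi-cluster algebra of every non-orientable marked surface with non-empty boundary, with or without punctures.

This basis is atomic: an element has positive Laurent expansions in all quasi-clusters if and only if its coordinates in the basis are non-negative. In particular, the structure constants are non-negative.

Finally, we prove the same results for the upper quasi-cluster algebra, closed surfaces included. It coincides with the quasi-cluster algebra if and only if the surface has a boundary or is the projective plane.
\end{abstract}

\maketitle

\section{Introduction}
The construction of canonical bases was one of the purposes for which Fomin and Zelevinsky defined cluster algebras \cite{FZ}. For the cluster algebras attached to oriented surfaces \cite{FST,FT}, the natural candidate is the set of \emph{bracelets}. These are products of $\lambda$-lengths of disjoint curves in which powers of closed curves are replaced by Chebyshev polynomials. They were introduced by Fock and Goncharov \cite{FG} and by Musiker, Schiffler and Williams \cite{MSW}, and they form a basis for unpunctured surfaces \cite{MSW,CLS}. Their structure constants are non-negative \cite{FG,Th}. Mandel and Qin \cite{MQ} identified them with theta functions and deduced that they are \emph{atomic}, a property known before in small types \cite{SZ,DT}. The comparison between the cluster algebra, the skein algebra and the upper cluster algebra of an oriented surface is carried out in \cite{Mu,CLS,MQ,MW,Li}.

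Dupont and Palesi \cite{DP} attached a \emph{quasi-cluster algebra} $\cA_{\SM}$ to an unpunctured marked surface which need not be orientable. They showed that its quasi-cluster monomials form a basis when it is of finite type, which in the non-orientable case means that $\S$ is a M\"obius strip \cite[Theorems 7.2 and 7.5]{DP}. Wilson then extended the construction to punctured surfaces \cite{W1} and proved that quasi-cluster variables have positive Laurent expansions \cite{W2}. Gilbert, Philbin and Wright obtained matrix formulae and skein relations \cite{GPW}. To our knowledge, no basis has been constructed for the other non-orientable surfaces. The usual tools, such as $\mathbf g$-vectors and scattering diagrams, need an exchange matrix, and there is none here. Nor can linear independence simply be imported from the double cover, because the two lifts of a curve have the same $\lambda$-length.

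In this article we treat every non-orientable surface for which a quasi-cluster algebra is defined. We use Chebyshev polynomials for two-sided curves and ordinary powers for one-sided curves, and we discard the curves bounding a M\"obius strip. We prove in Theorems \ref{thm:atomic} and \ref{thm:upper} that the resulting bracelets form a basis of the upper quasi-cluster algebra $\cU_{\SM}$, which is the ring of elements that are Laurent polynomials in every quasi-cluster. This basis contains the quasi-cluster monomials, it is atomic, and its structure constants are non-negative.

We prove in Theorem \ref{thm:AU} that $\cA_{\SM}=\cU_{\SM}$ if and only if $\partial\S\neq\emptyset$ or $\S=\rp$. In particular, each of the non-orientable algebras of Dupont and Palesi has an atomic basis (Corollary \ref{cor:DP}). As in \cite{DP}, the coefficients are those given by the boundary segments. We do not consider the coefficients coming from laminations \cite{W1}.

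The main step is Proposition \ref{prop:sep}. Given finitely many bracelets, it provides a quasi-cluster and a Laurent monomial which occurs in a prescribed bracelet and in none of the others. This strategy goes back to \cite{SZ,DT}, and the idea of finding the quasi-cluster by repeated Dehn twists is also used in \cite{MQ}. We replace $\mathbf g$-vectors by estimates on intersection numbers in the universal cover, which need no orientation.

\section{Preliminaries}
\subsection{Marked surfaces and simple curves}
Let $\S$ be a compact connected non-orientable surface of genus $k\geq1$. Let $\M$ be a finite non-empty set of marked points meeting every boundary component. It consists of $b$ boundary points and of $p$ punctures $m_1,\dots,m_p$. If $\partial \S=\emptyset$ we assume that $k+p\geq4$. This excludes exactly the three closed non-orientable surfaces which are excluded in \cite{W1}.

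Curves are considered up to isotopy. An \emph{arc} is a curve without self-crossings which joins marked points and does not cut off an unpunctured monogon or digon. A \emph{quasi-arc} is an arc or a one-sided simple closed curve. A \emph{loop} is a two-sided simple closed curve which bounds neither a disc with at most one puncture nor an unpunctured M\"obius strip. By a \emph{simple curve} we mean a quasi-arc or a loop. We represent simple curves by geodesics for an auxiliary hyperbolic structure, and we denote by $i(\alpha,\beta)$ the number of their transverse crossings. They are \emph{compatible} if $i(\alpha,\beta)=0$. In particular, each simple curve is compatible with itself.

A \emph{quasi-triangulation} is a maximal set $\qT$ of compatible quasi-arcs. It is a \emph{triangulation} if it consists of arcs; self-folded triangles are allowed. Each one-sided curve $d\in\qT$ is the core of a M\"obius strip with one marked point. The boundary $c$ of this strip is an arc of $\qT$ or a boundary segment, and its interior contains a unique arc $t$. Replacing every such $d$ by $t$ gives the triangulation \emph{associated} with $\qT$, see \cite[Section 3]{DP} and \cite[Section 3]{W1}. The \emph{edges} of a triangulation are its arcs and the boundary segments. Their number is
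$$E=2b+3p-3\chi(\S).$$

\subsection{$\lambda$-lengths}
We view $\lambda$-lengths as functions on the decorated Teichm\"uller space. The $\lambda$-lengths $x_e$ of the edges of any triangulation identify this space with $\R_{>0}^E$, see \cite{Pe} and \cite[Theorem 4.2]{DP}; the argument is the same in the presence of punctures.

Let $\Gamma$ be the fundamental group of $\S$ with the punctures removed. The universal cover is a convex subset of $\Hy$, and we call \emph{vertices} the lifts of the marked points. The holonomy of $g\in\Gamma$ is a real matrix $\rho(g)$, with determinant $-1$ if $g$ is one-sided and $1$ otherwise. The horocycle at a vertex $P$ is given by a vector $v_P\in\R^2$, with $v_{gP}=\pm\rho(g)v_P$. These matrices and vectors are defined up to sign, and we choose them continuously on the decorated Teichm\"uller space.

A curve which lifts to a path from $P$ to $Q$ has $\lambda$-length $x_{PQ}=|\det(v_P,v_Q)|$. A closed curve in the class of $g$ has $\lambda$-length $|\tr\rho(g)|$. Each of these determinants and traces vanishes either identically or nowhere. It is therefore equal to the $\lambda$-length up to a constant sign. We write $x_\alpha$ for the $\lambda$-length of a simple curve $\alpha$. For $c,d,t$ as above one has \cite[Section 5]{DP}
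\begin{equation}\label{eq:ctd}
x_d=x_c/x_t .
\end{equation}

Let $h_j$ be the length of the horocycle at $m_j$. Let $v_j$ be the vector at a lift of $m_j$, and let $u_j$ generate the stabiliser of this lift. For a suitable sign of $\rho(u_j)$, and a constant $\eta_j=\pm1$,
\begin{equation}\label{eq:unip}
\rho(u_j)=1+\eta_j\,h_jv_j\det(v_j,\cdot\,).
\end{equation}
In any triangulation, $h_j$ is the sum of the quantities $x_{QR}/(x_{PQ}x_{PR})$ over the corners $P$ of triangles $PQR$ at $m_j$ \cite{Pe}.

Rescaling $v_j$ defines a degree $\deg_j$. The degree of a curve is its number of ends at $m_j$, and $\deg_jh_j=-2$. Passing to the conjugate horocycle \cite{FT} defines an involution $\sigma_j$, which sends $v_j$ to $h_jv_j$ and $h_j$ to $h_j^{-1}$. On homogeneous functions $\sigma_jf=h_j^{\deg_jf}f$, so $\sigma_j$ changes the sign of $\deg_j$ and preserves the other degrees. For $J\subset\{1,\dots,p\}$ we put $\sigma_J=\prod_{j\in J}\sigma_j$. The reader interested in unpunctured surfaces may ignore $h_j$ and $\sigma_J$ throughout.

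\subsection{Quasi-cluster algebras}
Let $\P$ be the group of Laurent monomials in the $\lambda$-lengths of the boundary segments, and let $\ZP$ be its group ring.

\begin{defi}
A \emph{quasi-cluster} is a set $\{\sigma_J(x_q)\mid q\in\qT\}$, where $\qT$ is a quasi-triangulation. A \emph{quasi-cluster monomial} is a monomial in one quasi-cluster. The \emph{quasi-cluster algebra} $\cA=\cA_{\SM}$ is the $\ZP$-algebra generated by all the quasi-clusters.

The \emph{upper quasi-cluster algebra} $\cU=\cU_{\SM}$ is the ring of functions which are Laurent polynomials over $\ZP$ in every quasi-cluster. An element of $\cU$ is \emph{positive} if all these expansions have their coefficients in $\Z_{\geq0}\P$.
\end{defi}

By \eqref{eq:ctd}, a quasi-triangulation and its associated triangulation have the same Laurent monomials, up to elements of $\P$. Hence
$$\cU=\bigcap_{T,J}\sigma_J(\cL_T),\qquad \cL_T=\ZP[x_t^{\pm1}\mid t\in T],$$
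where $T$ runs over triangulations. Positivity can also be tested in these rings only.

\begin{rmq}
For $p=0$, $\cA$ is the algebra of \cite{DP}. In \cite{W1}, an arc cutting off a once-punctured monogon or a M\"obius strip with one marked point is replaced by the two variables of which it is the product. This changes neither $\cA$, $\cU$, the positive elements, nor the set of quasi-cluster monomials. The quasi-clusters form a single mutation class, except for closed surfaces with one puncture, where there are two \cite[Section 3]{W1}. In that case our definitions use both classes.
\end{rmq}

\section{Bracelets and skein relations}
Let $C_n$ be the Chebyshev polynomial defined by $C_n(z+z^{-1})=z^n+z^{-n}$. If $\gamma$ is a loop in the class of $g$, then $C_n(x_\gamma)=|\tr\rho(g^n)|$.

\begin{defi}
A \emph{lamination} $L$ is a finite, possibly empty, set of compatible simple curves $\alpha$ with multiplicities $n_\alpha\geq1$. We put
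$$\theta_L=\prod_{\text{quasi-arcs }q\in L}x_q^{n_q}\prod_{\text{loops }\gamma\in L}C_{n_\gamma}(x_\gamma).$$
A \emph{tagged lamination} is a pair $(L,J)$ such that $m_j$ is an endpoint of an arc of $L$ for each $j\in J$. Its \emph{bracelet} is $\sigma_J(\theta_L)$.
\end{defi}

The bracelets without loops are exactly the quasi-cluster monomials. Each $\sigma_j$ permutes the bracelets.

A \emph{diagram} $D$ is a finite family of curves in general position, each closed or with ends in $\M$. Each end at a puncture is tagged \emph{plain} or \emph{notched}. The \emph{value} $\lambda(D)$ is the product of the $\lambda$-lengths of the curves, multiplied by $h_j$ for each notched end at $m_j$. The $\ZP$-span of the values of all diagrams is an algebra $\cS$, the \emph{skein algebra}. It contains $\cA$ and the bracelets, and it is stable under the $\sigma_j$.

\begin{prop}\label{prop:span}
The bracelets span $\cS$ over $\ZP$.
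\end{prop}
\begin{proof}
Up to sign, $\lambda(D)$ is obtained by contracting holonomies and vectors by means of the form $\det$. We use three kinds of relations.
\begin{enumerate}
\item[(R1)] If $D',D''$ are the two resolutions of a crossing of $D$, then $\lambda(D)=\pm\lambda(D')\pm\lambda(D'')$. This is the Pl\"ucker relation for $\det$, applied at the crossing. See also \cite[Theorem 4.3]{DP} and \cite{GPW}.
\item[(R2)] Suppose that $D$ has a plain end and a notched end at $m_j$. Let $D',D''$ be obtained by joining these two ends on either side of $m_j$. Then $\lambda(D)=\pm\lambda(D')\pm\lambda(D'')$, because $h_jv_j\det(v_j,\cdot\,)=\pm(\rho(u_j)-1)$. This is the puncture relation of \cite{RY}.
\item[(R3)] A curve cutting off an unpunctured monogon has value $0$. A closed curve bounding a disc with at most one puncture has value $2$. The boundary of an unpunctured M\"obius strip with core $d$ has value $x_d^2+2$.
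\end{enumerate}
Relation (R2) decreases the number of ends. Relation (R1) preserves it and decreases the number of crossings. By induction we may assume that $D$ has no crossing and that the tags agree at each puncture.

We now apply (R3) and factor out the boundary segments. The cores $d$ which appear are compatible with all the other components, since an unpunctured M\"obius strip contains no arc, no loop and no other one-sided simple curve. We are left with monomials in compatible simple curves, to which some $\sigma_J$ is applied. Finally, a power of $x_\gamma$ is an integral combination of $1$ and of the $C_n(x_\gamma)$ with $n\geq1$.
\end{proof}

\begin{rmq}
For a one-sided curve $d$, the curve running twice along $d$ has $\lambda$-length $x_d^2+2$, which is a sum of positive elements. This is why ordinary powers must be used for one-sided curves.
\end{rmq}

\section{Laurent expansions and weights}
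In this section we fix a triangulation $T$ and lift it to the universal cover. Laurent monomials are taken in the variables of all the edges of $T$.

\subsection{Expansion formulae}
Let $\alpha\notin T$ be a simple curve and let $\wt\alpha$ be an oriented lift. Let $(e_i)$ be the sequence of edges that $\wt\alpha$ crosses. A \emph{state} is a choice of an endpoint $s_i$ of each $e_i$, and the other endpoint is then denoted by $s_i^*$.

If $\wt\alpha$ goes from a vertex $A$ to a vertex $Z$, the edges are $e_1,\dots,e_n$ and we put $s_{n+1}=Z$. If $\alpha$ is closed, we let $g$ be the generator of the stabiliser of $\wt\alpha$ such that $ge_i=e_{i+n}$ with $n>0$. The next lemma is a form of the known expansion formulae, see \cite{ST,FG,W2,GPW}.

\begin{lem}\label{lem:exp}
If $\alpha$ is an arc, then
$$x_\alpha=\sum_s x_{As_1}\prod_{i=1}^n\frac{x_{s_i^*s_{i+1}}}{x_{e_i}} .$$
If $\alpha$ is closed and $l\geq 1$, then
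$$|\tr\rho(g^l)|=\sum_s\prod_{i=1}^{ln}\frac{x_{s_i^*s_{i+1}}}{x_{e_i}},$$
where the sum is over the states such that $s_{i+ln}=g^ls_i$ for all $i$.
\end{lem}
\begin{proof}
The starting point of $\wt\alpha$ in $\partial\Hy$ is a line in $\R^2$. Choose all the vectors $v_{s_i}$ in one open half-plane bounded by this line. The vertex $s_{i+1}$ is an endpoint of $e_i$ or lies beyond $e_i$. Hence $v_{s_{i+1}}$ is a non-negative combination of the vectors at the endpoints of $e_i$, and Cramer's rule gives
$$v_{s_{i+1}}=\sum_{s_i}\frac{x_{s_i^*s_{i+1}}}{x_{e_i}}\,v_{s_i}.$$
For an arc, iterate this and apply $\det(v_A,\cdot\,)$, which has constant sign on the half-plane. For a closed curve, choose the sign of $\rho(g)$ so that it preserves the half-plane. Iterating then gives the matrix of $\rho(g^l)$ in the basis attached to $e_1$, and we take its trace.
\end{proof}

Either $s_i^*=s_{i+1}$, in which case the summand is zero, or $s_i^*s_{i+1}$ is an edge. So the non-zero summands are Laurent monomials, which we call \emph{terms}. The variable of an arc of $T$ is its own unique term. A term of $\theta_L$ is a product of one term for each of its factors $x_q$ and $C_n(x_\gamma)$.

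\begin{corol}\label{cor:pos}
Bracelets are positive elements of $\cU$. In particular, $\cA\subset\cS\subset\cU$.
\end{corol}
\begin{proof}
A bracelet is the product of some $\theta_L$ and of non-negative powers of the $h_j$. Hence it has a positive expansion in each $\cL_T$. Since $\sigma_J$ permutes the bracelets, the same holds in each $\sigma_J(\cL_T)$.
\end{proof}

Let $\gamma$ be a loop. We choose a direction on $\gamma$ and call one of its sides the \emph{left} side. The state which always takes the left endpoint gives, for $l=1$, the term
\begin{equation}\label{eq:z}
z_\gamma=\prod_i x_{e_{i+1}}/x_{e_i}.
\end{equation}
The product is over those $i$ in a period for which $e_i$ and $e_{i+1}$ have different left endpoints. The state which always takes the right endpoint gives the product over the other indices, that is, $z_\gamma^{-1}$. In $C_l(x_\gamma)$ these two states give $z_\gamma^{l}$ and $z_\gamma^{-l}$.

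\subsection{Weights}
For a geodesic line $\ell$ and an edge $e$ in $\Hy$, we put $w_\ell(e)=1$ if $\ell$ crosses $e$, $w_\ell(e)=-1$ if $\ell=e$, and $w_\ell(e)=0$ otherwise. For a simple curve $\beta$, we put
$$w_\beta(x_e)=\sum_{\ell\text{ lift of }\beta}w_\ell(e).$$
This number is $-1$ if $e$ is a lift of $\beta$, and is the number of crossings of $e$ with $\beta$ otherwise, as for the denominator vectors of \cite{FST}. We extend $w_\beta$ additively to Laurent monomials. It vanishes on $\P$.

\begin{lem}\label{lem:key}
Let $\alpha$ and $\beta$ be compatible simple curves. Let $\mu$ be a term of $x_\alpha$ if $\alpha$ is a quasi-arc, or a term of $C_l(x_\alpha)$ if $\alpha$ is a loop. Then:
\begin{enumerate}
\item $w_\beta(\mu)\leq0$;
\item if $\beta=\alpha$ is a quasi-arc, then $w_\beta(\mu)<0$;
\item if $\beta=\alpha$ is a loop and $w_\beta(\mu)=0$, then $\mu$ comes from one of the two states giving $z_\alpha^{\pm l}$.
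\end{enumerate}
In particular, $w_\beta(z_\gamma)=0$ for every loop $\gamma$ compatible with $\beta$.
\end{lem}
\begin{proof}
The case $\alpha\in T$ is clear, so assume that $\alpha\notin T$. Let $\ell\neq\wt\alpha$ be a line which does not cross $\wt\alpha$. Put $\varphi_\ell(P)=1$ if the vertex $P$ lies strictly on the side of $\ell$ not containing $\wt\alpha$, and $\varphi_\ell(P)=0$ otherwise. For every edge $PQ$,
\begin{equation}\label{eq:phi}
w_\ell(PQ)\leq\varphi_\ell(P)+\varphi_\ell(Q),\quad\text{with equality if $PQ$ crosses $\wt\alpha$.}
\end{equation}
Indeed, an edge crossing $\ell$ has an endpoint where $\varphi_\ell=1$. An edge crossing $\wt\alpha$ has an endpoint strictly on the side of $\wt\alpha$ opposite to $\ell$, so it crosses $\ell$ exactly when $\varphi_\ell=1$ at its other endpoint.

Let $\Phi=\sum\varphi_\ell$, where the sum is over the lifts $\ell\neq\wt\alpha$ of $\beta$. By \eqref{eq:phi}, $\Phi$ is finite at the endpoints of the $e_i$, and
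$$w_\beta\bigl(x_{s_i^*s_{i+1}}/x_{e_i}\bigr)\leq\Phi(s_{i+1})-\Phi(s_i)-\kappa_i .$$
Here $-\kappa_i$ is the contribution of $\wt\alpha$ itself. Thus $\kappa_i=1$ if $\beta=\alpha$ and the edge $s_i^*s_{i+1}$ does not cross $\wt\alpha$, and $\kappa_i=0$ otherwise.

If $\alpha$ is an arc, then $\Phi(A)=\Phi(Z)=0$ and $w_\beta(x_{As_1})\leq\Phi(s_1)$. If $\alpha$ is closed, then $\Phi$ is $g$-invariant. In both cases the sum telescopes, and $w_\beta(\mu)\leq-\sum_i\kappa_i$. This proves (1).

Suppose that $\beta=\alpha$. For an arc we have $\kappa_n=1$. For a closed curve, $\kappa_i=1$ exactly when $s_i$ and $s_{i+1}$ are on different sides of $\wt\alpha$. If $\alpha$ is one-sided, this happens at least once in a period, since $g$ exchanges the two sides. This proves (2) and (3). The last assertion follows from (1) applied to $z_\gamma$ and to $z_\gamma^{-1}$.
\end{proof}

\begin{lem}\label{lem:mob}
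Assume that $T$ is associated with $\qT$, so that $x_q$ is a Laurent monomial for each $q\in\qT$. Then $w_\beta(x_q)=i(\beta,q)$ for every simple curve $\beta\notin\qT$.
\end{lem}
\begin{proof}
For an arc $q$ this is the definition. Let $q=d$ be one-sided, with $x_d=x_c/x_t$. The M\"obius strip around $d$ lifts to a strip with vertices $P_j=g^jP_0$, where $g$ is a glide reflection along a lift $\wt d$. In this strip the lifts of $t$ are $t_j=P_jP_{j+1}$, and those of $c$ are $c_j=P_{j-1}P_{j+1}$.

The group $\langle g\rangle$ acts freely on the lifts $\ell$ of $\beta$, and $i(\beta,d)$ of the orbits cross $\wt d$. It is thus enough to show that
$$\delta(\ell)=\sum_j w_\ell(c_j)-\sum_j w_\ell(t_j)$$
equals $1$ if $\ell$ crosses $\wt d$, and $0$ otherwise. Parametrise by $\R$ the two intervals of $\partial\Hy$ bounded by the ends of $\wt d$. We do so in such a way that $P_j$ has coordinate $j$, and that $g$, which exchanges the intervals, adds $1$ to the coordinate. Let $y,y'$ be the coordinates of the ends of $\ell$.

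Suppose that both ends lie in the same interval, with $y<y'$. As $\ell$ does not cross $g^2\ell$, we have $y'\leq y+2$. So at most one $P_j$ lies strictly between the ends. If there is none, every summand vanishes, because $\beta\neq c$. If there is one, $\ell$ crosses exactly the two lifts of $c$ and the two lifts of $t$ which end at $P_j$. In both cases $\delta(\ell)=0$.

Suppose that $\ell$ crosses $\wt d$. As $\ell$ does not cross $g\ell$, we have $|y-y'|\leq1$. If neither end is a $P_j$, then $\ell$ crosses two of the $c_j$ and one of the $t_j$. If exactly one end is a $P_j$, then $\ell$ crosses only $c_j$. If both are, then $\ell$ is one of the $t_j$. In all three cases $\delta(\ell)=1$.
\end{proof}

\subsection{Dehn twists}
\begin{lem}\label{lem:twist}
Let $\gamma_1,\dots,\gamma_s$ be distinct compatible loops, each with a direction and a left side. There are Dehn twists $\tau_j$ about the $\gamma_j$ with the following property. For any signs $\varepsilon_j$ and any simple curve $\beta$, the product $\tau=\prod_j\tau_j^{\varepsilon_j}$ satisfies
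$$w_{\tau^N\beta}(z_{\gamma_j})=\varepsilon_j\,i(\beta,\gamma_j)\qquad\text{for all $j$ and all large enough $N$.}$$
In particular, if $\beta$ crosses some $\gamma_j$, then the curves $\tau^N\beta$ are pairwise distinct.
\end{lem}
\begin{proof}
Fix $\gamma=\gamma_j$, with $\wt\gamma$, $g$ and $(e_i)$ as above. If $\beta=\gamma$, the formula follows from Lemma \ref{lem:key}, so assume that $\beta\neq\gamma$. Order the left and right intervals of $\partial\Hy$ in the direction of $\wt\gamma$. The left and right endpoints $P_i$ and $Q_i$ of $e_i$ form non-decreasing sequences. By \eqref{eq:z}, $w_\beta(z_\gamma)$ is the sum, over the $\langle g\rangle$-orbits of lifts $\ell$ of $\beta$, of the finite sums
$$\omega(\ell)=\sum_{i\in\Z,\ P_{i+1}\neq P_i}\bigl(w_\ell(e_{i+1})-w_\ell(e_i)\bigr).$$
If $\ell$ does not cross $\wt\gamma$, then \eqref{eq:phi} gives $\omega(\ell)=\sum_{i\in\Z}(\varphi_\ell(P_{i+1})-\varphi_\ell(P_i))=0$.

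There are $i(\beta,\gamma)$ orbits which cross $\wt\gamma$. Let $\ell$ belong to one of them, with left end $y$ and right end $y'$. Suppose that
\begin{equation}\label{eq:early}
y<P_{i_0}\quad\text{and}\quad Q_{i_0}<y'\quad\text{for some } i_0.
\end{equation}
For $i\leq i_0$, $w_\ell(e_i)$ is $1$ if $P_i>y$ and $0$ otherwise. For $i\geq i_0$, it depends only on $Q_i$, so it does not change when $P_i$ does. Hence $\omega(\ell)=1$. In the same way, $\omega(\ell)=-1$ if $P_{i_0}<y$ and $y'<Q_{i_0}$ for some $i_0$.

Remove from the universal cover the lifts of disjoint annuli around $\gamma_1,\dots,\gamma_s$. Let $K_l$ and $K_r$ be the components adjacent to $\wt\gamma$ on the left and on the right. The lift of a twist about $\gamma$ which is the identity on $K_r$ agrees with $g$ or $g^{-1}$ on $K_l$. We let $\tau_j$ be the twist for which it agrees with $g^{-1}$. Then $\tau$ has a lift $\wt\tau$ which commutes with $g$, is the identity on $K_r$, and agrees with $g^{-\varepsilon_j}$ on $K_l$. It acts on the vertices and limit points of each interval, preserving their order.

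Since $\gamma_1,\dots,\gamma_s$ are distinct loops, $K_r$ has an ideal point in the open right interval, namely a vertex or an end of another lift of one of these loops. This point and its translates by $\langle g\rangle$ are fixed by $\wt\tau$. So $\wt\tau^N(y')$ stays in a compact part of the right interval. The same argument applies to $g^{\varepsilon_j}\wt\tau$ on the left. It shows that $\wt\tau^N(y)$ tends to the starting point of $\wt\gamma$ if $\varepsilon_j=1$, and to its terminal point if $\varepsilon_j=-1$.

Thus, for large $N$, the line with ends $\wt\tau^N(y)$ and $\wt\tau^N(y')$ satisfies \eqref{eq:early} if $\varepsilon_j=1$, and the opposite condition if $\varepsilon_j=-1$. These lines are the lifts of $\tau^N\beta$ crossing $\wt\gamma$, and the formula follows.

If $\tau^N\beta=\beta$ for some $N>0$, the formula applied to $\tau$ and to $\tau^{-1}$ gives $i(\beta,\gamma_j)=-i(\beta,\gamma_j)$ for all $j$. This proves the last assertion.
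\end{proof}

\section{Atomic bases in skein algebras}
\begin{prop}\label{prop:sep}
Let $\theta_0,\dots,\theta_n$ be the bracelets of distinct tagged laminations. There are a quasi-cluster and a Laurent monomial in it whose coefficient belongs to $\P$ in the expansion of $\theta_0$, and is zero in those of $\theta_1,\dots,\theta_n$.
\end{prop}
\begin{proof}
Applying some $\sigma_J$, we may assume that $\theta_0=\theta_L$. All the degrees of $\theta_0$ are then non-negative. A bracelet with a non-empty set of tags has a negative degree, so it has no monomial in common with $\theta_0$ in any $\cL_T$, even up to $\P$. We may therefore assume that the $\theta_i$ are the $\theta_{L'}$, for $L'$ in a finite set $\mathcal F\ni L$ of laminations. We will find the required monomial in some $\cL_T$.

Let $\qT$ be a quasi-triangulation containing the quasi-arcs of $L$, and let $T$ be the associated triangulation. Let $\gamma_1,\dots,\gamma_s$ be the loops of $L$, and let $\tau=\prod_j\tau_j$ be given by Lemma \ref{lem:twist}. Then $\tau$ fixes $L$. The expansion of $\theta_{\tau^NL'}$ in $T$ is that of $\theta_{L'}$ in $\tau^{-N}T$, so we may replace $\mathcal F$ by $\tau^N\mathcal F$. Taking $N$ large, we may assume that every component $\beta$ of a member of $\mathcal F$ satisfies:
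\begin{enumerate}
\item[(a)] $w_\beta(z_{\gamma_j})=i(\beta,\gamma_j)$ for all $j$;
\item[(b)] if $\beta\in\qT$, then $\beta$ is compatible with all the $\gamma_j$.
\end{enumerate}
Consider the term
$$\mu=\prod_{\text{quasi-arcs }q\in L}x_q^{n_q}\ \prod_j z_{\gamma_j}^{n_{\gamma_j}}$$
of $\theta_L$. Let $\mu'\in\P\mu$ be a term of $\theta_{L'}$, with $L'\in\mathcal F$. We must show that $L'=L$ and that $\mu'$ comes from the same states as $\mu$.

Let $\beta$ be a component of $L'$. By Lemma \ref{lem:key}, $w_\beta(\mu')\leq0$, and the inequality is strict if $\beta$ is a quasi-arc. On the other hand, if $\beta\notin\qT$, then (a) and Lemma \ref{lem:mob} give
$$w_\beta(\mu')=w_\beta(\mu)=\sum_{\alpha\in L}n_\alpha\,i(\beta,\alpha)\geq0 .$$
Hence the quasi-arcs of $L'$ belong to $\qT$, and each loop $\beta$ of $L'$ is compatible with $L$ and satisfies $w_\beta(\mu')=0$. Together with (b), this shows that all the curves of $L\cup L'$ are compatible. Moreover, by Lemma \ref{lem:key}, the factor of $\mu'$ coming from a loop $\beta$ of multiplicity $n'_\beta$ is given by one of the two states $z_\beta^{\pm n_\beta'}$. Therefore
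$$\mu/\mu'=\prod_q x_q^{a_q}\prod_\gamma z_\gamma^{a_\gamma}\in\P,$$
where $q$ and $\gamma$ run over the quasi-arcs and the loops of $L\cup L'$. Here $a_q=n_q-n'_q$ and $a_\gamma=n_\gamma\mp n'_\gamma$, a missing curve having multiplicity $0$. It remains to show that these exponents all vanish.

For such curves, $w_q(z_\gamma)=0$ by Lemma \ref{lem:key}. By \eqref{eq:ctd}, $w_q(x_q)=-1$, and $w_q(x_{q'})=0$ for $q'\neq q$ unless $q'$ is one-sided and $q$ is the arc enclosing it. Applying $w_q$, first for the one-sided curves and then for the arcs, we get $a_q=0$ for all $q$.

Finally, suppose that $a_{\gamma_0}\neq0$ for some loop $\gamma_0$, and let $t\in T$ cross $\gamma_0$. Apply Lemma \ref{lem:twist} to the loops of $L\cup L'$ and to $t$, with signs such that $\varepsilon_\gamma a_\gamma=|a_\gamma|$. It gives a simple curve $\beta$ such that $w_\beta(\mu/\mu')=\sum_\gamma|a_\gamma|\,i(t,\gamma)>0$. This contradicts $\mu/\mu'\in\P$.
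\end{proof}

\begin{theorem}\label{thm:atomic}
The bracelets form a $\ZP$-basis of $\cS$, which contains the quasi-cluster monomials. An element of $\cS$ is positive if and only if its coordinates in this basis belong to $\Z_{\geq0}\P$. In particular, the structure constants belong to $\Z_{\geq0}\P$.

Moreover, an element of $\cU$ which is a complex linear combination of elements of $\cS$ belongs to $\cS$.
\end{theorem}
\begin{proof}
Let $f=\sum_i c_i\theta_i$ be a finite combination of bracelets with $c_i\in\C\P$. By Proposition \ref{prop:sep}, each $c_i$ is, up to an element of $\P$, a coefficient of the expansion of $f$ in some quasi-cluster. Hence $c_i=0$ if $f=0$, $c_i\in\ZP$ if $f\in\cU$, and $c_i\in\Z_{\geq0}\P$ if $f$ is positive. The theorem now follows from Proposition \ref{prop:span} and Corollary \ref{cor:pos}, since a product of positive elements is positive.
\end{proof}

\section{Upper quasi-cluster algebras}
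The aim of this section is to prove that $\cS=\cU$. We realise the quasi-clusters as charts on a complex variety, and we show that these charts cover it up to codimension two. For closed orientable surfaces with at least two punctures, the corresponding equality is due to Li \cite{Li}.

\subsection{A variety of decorated representations}\label{ssec:X}
Suppose first that $\partial\S\neq\emptyset$. Then $\S$ is a disc containing the punctures, with $r=1-\chi(\S)$ bands attached. One band is twisted, and by sliding the others over it we may assume that they all are. So $\Gamma$ is freely generated by simple one-sided closed paths $g_1,\dots,g_r$ and by paths $u_1,\dots,u_p$ around the punctures. We base them at a point $o$ of a boundary segment. If $\partial\S=\emptyset$, we put $r=k$ and use the standard presentation, with the single relation $g_1^2\cdots g_k^2u_1\cdots u_p=1$. In both cases we choose a lift of each marked point by means of a simple path from $o$. For $m_j$ we take the path which defines $u_j$.

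Let $Y$ be the smooth affine variety whose points consist of complex $2\times2$ matrices $G_1,\dots,G_r$ of determinant $-1$, of a vector in $\C^2$ for each marked point, and of numbers $h_1,\dots,h_p$. Its dimension is $3r+2b+3p$. Let $U_j$ be the matrix given by the right-hand side of \eqref{eq:unip}. If $\partial\S=\emptyset$, we let $X\subset Y$ be the subscheme defined by
\begin{equation}\label{eq:rel}
G_1^2\cdots G_k^2\,U_1\cdots U_p=\eta ,
\end{equation}
where $\eta=\pm1$ is the sign which occurs for hyperbolic structures.

On this scheme, or on $Y$ if $\partial\S\neq\emptyset$, each vertex $P$ has a vector $v_P$, which is defined up to sign by equivariance. So each arc or boundary segment $e$ has a determinant $d_e$. If $\partial\S\neq\emptyset$, we let $X\subset Y$ be the open set where the determinants of the boundary segments do not vanish. In both cases $X$ is affine and $\SL_2(\C)$ acts on it. Note that $E+3=\dim Y$ if $\partial\S\neq\emptyset$, and $E+3=\dim Y-3$ otherwise.

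The decorated hyperbolic structures and their conjugates under $\SL_2(\R)$ give points of $X$, which we call \emph{hyperbolic}. We normalise the sign of $d_e$ so that $d_e=x_e$ at these points. For a triangulation $T$, let $X_T\subset X$ be the open set where $d_e\neq0$ for all the edges of $T$.

\begin{lem}\label{lem:chart}
We have $X_T\simeq\SL_2(\C)\times(\C^*)^E$, where the $d_e$ are the coordinates of the second factor. The hyperbolic points are Zariski dense in $X_T$.
\end{lem}
\begin{proof}
Fix a lifted edge $PQ$, and consider the frame $(v_P,v_Q/\det(v_P,v_Q))\in\SL_2(\C)$. Applying Cramer's rule from one triangle to the next, we write the vector of every vertex as a polynomial in the entries of this frame and in the $d_e^{\pm1}$. The matrices $G_i$ and $U_j$ send $v_P$ and $v_Q$ to vectors of vertices, up to sign, so they are such polynomials too. So is $h_j=\pm\det(v,U_jv)/\det(v_j,v)^2$, where $v$ is the vector at a neighbouring vertex.

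Hence $X_T$ is a closed subscheme of $\SL_2(\C)\times(\C^*)^E$. Its hyperbolic points form the Zariski dense subset $\SL_2(\R)\times\R_{>0}^E$, and the lemma follows.
\end{proof}

\subsection{The complement of the charts}
The following lemma is a variant of a result of Allegretti and Bridgeland on framed local systems over oriented surfaces \cite{AB}.

\begin{lem}\label{lem:colour}
Consider a point of $X$ at which all the $v_P$ are non-zero and define at least three distinct lines. Then this point belongs to some $X_T$.
\end{lem}
\begin{proof}
Call the line $\C v_P$ the \emph{colour} of $P$. Call an edge \emph{bad} if its ends have the same colour. This notion is invariant under $\Gamma$, and no boundary segment is bad. Choose $T$ with the least number of bad arcs, and suppose that this number is not zero. Each triangle has $0$, $1$ or $3$ bad sides.

Let $\Delta$ be a triangle with exactly one bad side $e$. The triangle $\Delta'$ on the other side of $e$ is different from $\Delta$ in $\S$, since $e$ occurs only once among the sides of $\Delta$. So $e$ can be flipped, and by minimality the new arc is bad. The two vertices opposite to $e$ therefore have the same colour, which is not the colour of $e$. Hence $\Delta'$ also has exactly one bad side.

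It follows that a triangle with three bad sides is adjacent only to such triangles. If there were one, all the vertices would have the same colour. So the triangles with a bad side are paired into quadrilaterals, each having two colours and no bad side. Adjacent quadrilaterals have the same two colours. As there are at least three colours, some quadrilateral is adjacent to a triangle without bad side. The third vertex of this triangle has a colour which does not occur in the quadrilateral. Triangulating the resulting pentagon from this vertex removes a bad arc and creates none, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:codim}
The complement of $\bigcup_TX_T$ in $X$ has dimension at most $E+1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:colour}, the complement is contained in $Z_0\cup Z_1\cup Z_2$. Here $Z_0$ is the locus where some $v_P$ vanishes, and $Z_1$, $Z_2$ are the loci where the $v_P$ are non-zero and define exactly one or two lines.

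On $Z_2$, the pair of lines depends on two parameters. Each $G_i$ preserves the pair, so it depends on one parameter, as does the vector of each marked point. The unipotent matrix $U_j$ fixes both lines, so $h_j=0$. Hence $\dim Z_2\leq2+r+b+p$.

Suppose that $\partial\S\neq\emptyset$. Then $Z_0$ has codimension at least $2$ and $Z_1$ is empty. The codimension of $Z_2$ is at least $2r+b+2p-2$. This is at least $2$ unless $(r,b,p)=(1,1,0)$. In that case the boundary segment joins a vertex $P$ to $g_1^{\pm2}P$. These would have the same colour, so $Z_2$ is empty.

Suppose now that $\partial\S=\emptyset$, so that $E+1=3(k+p)-5$ with $k+p\geq4$. Then $\dim Z_2\leq2+k+p\leq E+1$. On $Z_1$, the line depends on one parameter and the $G_i$ depend on $2k$ parameters. By \eqref{eq:rel}, the eigenvalues of the $G_i$ on the line satisfy one non-trivial equation. The $v_j$ depend on $p$ parameters, and \eqref{eq:rel} determines $h_p$ from the other data. So $\dim Z_1\leq1+(2k-1)+p+(p-1)=2(k+p)-1\leq E+1$.

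It remains to bound $Z_0$. The locus $v_j=0$ is $X'\times\C$, where $X'$ is defined by an equation \eqref{eq:rel} with $p'=p-1$ punctures. We need to show that $\dim X'\leq3(k+p')-3$, knowing that $k+p'\geq3$. This is the local dimension of $X'$ wherever the map $F=G_1^2\cdots G_k^2U_1\cdots U_{p'}$, with values in $\SL_2(\C)$, is a submersion.

At any other point, some non-zero $\zeta\in\mathfrak{sl}_2$ is orthogonal, for the trace form, to the image of $dF\cdot F^{-1}$. Varying $G_1$ shows that $\zeta$ is orthogonal to all the $\xi+\Ad_{G_1}\xi$, so that $\Ad_{G_1}\zeta=-\zeta$. Then $G_1^2$ commutes with $\zeta$, and inductively $\Ad_{G_i}\zeta=-\zeta$ for all $i$. We continue with the $U_j$, in order. Moving $v_j$ by $\SL_2(\C)$ shows that $U_j$ commutes with $\zeta$, and varying $h_j$ shows that $\det(v_j,\zeta v_j)=0$.

For a given $\zeta$, each $G_i$ lies in a coset of the centraliser of $\zeta$ in $\SL_2(\C)$, which has dimension one. If $\zeta$ is semisimple, the line $\C\zeta$ depends on two parameters. In this case $U_j=1$, so $h_j=0$ or $v_j=0$, and $(v_j,h_j)$ depends on one parameter. If $\zeta$ is nilpotent, $\C\zeta$ depends on one parameter and $(v_j,h_j)$ on two. So the critical locus has dimension at most
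$$\max(2+k+p',\,1+k+2p').$$
This is at most $3(k+p')-3$, because $k\geq1$ and $k+p'\geq3$.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $\cS=\cU$. Consequently, the bracelets form an atomic basis of $\cU$, with non-negative structure constants.
\end{theorem}
\begin{proof}
The set $X^\circ=\bigcup_TX_T$ is smooth and irreducible of dimension $E+3$, since all the $X_T$ contain the hyperbolic points. Every component of $X$ has dimension at least $E+3$, because $X$ is either open in $Y$ or a fibre of a map from $Y$ to $\SL_2(\C)$. By Lemma \ref{lem:codim}, $X$ is an irreducible local complete intersection, and $X\setminus X^\circ$ has codimension at least two. By Serre's criterion $X$ is normal, so every regular function on $X^\circ$ extends to $X$.

Let $f\in\cU$. Each ring $\sigma_J(\cL_T)$ is graded by the $\deg_j$, so we may assume that $f$ is homogeneous. Both $\cU$ and $\cS$ are stable under the $\sigma_j$, so we may also assume that $\deg_jf\geq0$ for all $j$. Substituting $d_e$ for $x_e$ in the expansion of $f$ in $\cL_T$ gives an invariant regular function on $X_T$. These functions agree at the hyperbolic points, hence on the overlaps. They define an invariant regular function on $X$.

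The group $\SL_2(\C)$ is reductive. So this function is the restriction of an invariant polynomial in the entries of the $G_i$, the vectors and the $h_j$, divided by a product of boundary determinants. By the first fundamental theorem \cite{We}, the invariants of $\SL_2(\C)$ in copies of $\C^2$ and of $\C^2\otimes\C^2$ are generated by complete contractions with $\det$. Here these are, up to sign, the traces of words $W$ in the $G_i^{\pm1}$ and the determinants $\det(v,Wv')$.

Restricting to the hyperbolic points, we see that $f$ is a $\C\P$-linear combination of functions $\lambda(D)\prod_jh_j^{n_j}$, where the diagrams $D$ have only plain ends. We may keep only those which have the same degrees as $f$. Since $\deg_jf\geq0$, each remaining $D$ has at least $2n_j$ ends at $m_j$. Notching $n_j$ of them shows that $\lambda(D)\prod_jh_j^{n_j}\in\cS$. By the last assertion of Theorem \ref{thm:atomic}, $f\in\cS$.
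\end{proof}

\section{Generation by quasi-cluster variables}
We finally compare $\cA$ with $\cU$. For surfaces with boundary, we express the holonomy in the frame given by a boundary segment, in the spirit of Ishibashi, Oya and Shen \cite{IOS}. The new point is that $\Gamma$ is generated by the $u_j$ and by one-sided curves, whose traces are quasi-cluster variables. We keep the notation of Section \ref{ssec:X} and write $G_i=\rho(g_i)$, $U_j=\rho(u_j)$.

\begin{theorem}\label{thm:AU}
We have $\cA_{\SM}=\cU_{\SM}$ if and only if $\partial\S\neq\emptyset$ or $\S=\rp$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:upper}, we have to decide whether $\cA$ contains the values of all diagrams. Note that a curve without self-crossings joining marked points has its $\lambda$-length in $\cA$, since it is an arc, a boundary segment or trivial.

\emph{Surfaces with boundary.} Let $P_0P_1$ be the lift of the boundary segment containing $o$. We take $P_0$ or $P_1$ as the chosen lifts of the ends of this segment. We use the basis $(v_{P_0},v_{P_1})$ of $\R^2$, whose determinant belongs to $\pm\P$. By \eqref{eq:unip}, it is enough to show that the coordinates of the chosen vectors, those of the $h_jv_j$, and the entries of the $G_i$ belong to $\cA$.

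Up to $\pm\P$, the coordinates of a chosen vector $v_P$ with $P\neq P_0,P_1$ are $x_{P_0P}$ and $x_{P_1P}$. The corresponding curves have no self-crossing, since they are obtained by sliding the origin of a simple path along the boundary segment. So these coordinates belong to $\cA$. Applying $\sigma_j$ gives the result for $h_jv_j$.

Up to $\pm\P$, the entries of $G_i$ are the four determinants $\det(v_{P_a},G_iv_{P_{a'}})$ with $a,a'\in\{0,1\}$. The diagonal entries are those with $a\neq a'$. Separate the two ends of the simple path $g_i$ on the boundary segment. The four determinants correspond to the four ways of sliding these ends to the extremities of the segment. No crossing is created if both ends slide in the same direction, or if they slide away from each other. So both off-diagonal entries and one diagonal entry belong to $\cA$. The other diagonal entry does too, because $\pm\tr G_i$ is the variable of a one-sided curve.

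\emph{The projective plane.} Put $g=g_1$ and $G=G_1$, so that $\tr G\in\cA$. By the Cayley--Hamilton theorem, each power of $G$ is a $\Z[\tr G]$-linear combination of $1$ and $G$. The same holds with $G^{-1}$ in place of $G$. Expanding the $U_j^{\pm1}$ by \eqref{eq:unip}, we see that $\cS$ is generated by $\tr G$ and by the determinants $\det(v,v')$ and $\det(v,G^{\pm1}v')$, where $v\in\{v_i,h_iv_i\}$ and $v'\in\{v_j,h_jv_j\}$. For each pair $(v,v')$ we may choose the exponent $\pm1$ freely.

The curve corresponding to $\det(v_i,v_j)$ has no self-crossing. The curves corresponding to $\det(v_i,Gv_j)$ and $\det(v_i,G^{-1}v_j)$ come from two different pairings of four strands at $o$. Only one pairing of four points on a circle is crossing, so one of these two curves has no self-crossing. Applying the $\sigma_J$, we obtain all the generators except those with $i=j$ and different tags. For these we have $\det(v_i,h_iv_i)=0$ and
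$$h_i\det(v_i,Gv_i)=\pm\bigl(\tr(GU_i^{\pm1})-\tr G\bigr).$$
By the same pairing argument, one of $gu_i$ and $gu_i^{-1}$ is a simple one-sided curve. Hence $\cS=\cA$.

\emph{Closed surfaces of genus $k\geq2$.} Let $R=\mathbb F_2[s^{\pm1}]$. Define a representation $\pi_1(\S)\to\SL_2(R)$ by
$$g_1\mapsto\begin{pmatrix}0&s\\ s^{-1}&0\end{pmatrix},\qquad g_i\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad(i\geq2).$$
This is well defined, since these matrices are involutions. For a diagram $D$, let $\nu(D)\in R$ be zero if $D$ has an end, and the product of the traces of its curves otherwise.

Then $\nu$ satisfies (R1) and (R3) modulo $2$, by the trace identities. It also satisfies (R2), because in that relation $\nu(D)=0$ and $\nu(D')=\nu(D'')$. By Theorem \ref{thm:atomic}, we can define an additive map $\psi:\cS\to R$ by replacing, in each bracelet, the variable of every curve by its image under $\nu$. The reduction in the proof of Proposition \ref{prop:span} uses only (R1), (R2) and (R3). Hence $\psi(\lambda(D))=\nu(D)$ for every $D$, and $\psi$ is a ring homomorphism.

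One-sided curves are sent to antidiagonal matrices, so $\psi$ vanishes on all the quasi-cluster variables. Thus $\psi(\cA)=\mathbb F_2$. But the closed curve $g_1g_2$ has trace $s+s^{-1}$, so $\cA\neq\cS$.
\end{proof}

We conclude by stating the result in the setting of Dupont and Palesi.

\begin{corol}\label{cor:DP}
Let $\SM$ be a non-orientable unpunctured marked surface. Then $\cA_{\SM}=\cU_{\SM}$, and the $\theta_L$ form a $\ZP$-basis of $\cA_{\SM}$. This basis is atomic and has non-negative structure constants. The quasi-cluster monomials are always linearly independent over $\ZP$, and they span $\cA_{\SM}$ if and only if $\S$ is a M\"obius strip.
\end{corol}
\begin{proof}
Since $\partial\S\neq\emptyset$, Theorems \ref{thm:atomic}, \ref{thm:upper} and \ref{thm:AU} apply. The quasi-cluster monomials exhaust the basis exactly when there is no loop. The M\"obius strip has none. On any other such surface, a closed curve parallel to a boundary component is a loop.
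\end{proof}

\end{document}
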